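\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Robust testing of interleaved codes on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
A local test of a code is $\eps$-strongly robust if the distance of a word from
the code exceeds the average distance of its local views from the local codes by
at most $\eps$. Athamnah et al.\ showed that, for local codes of large distance,
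interleaving turns $\eps$ into $\eps^{\Omega(1)}$ if the graph of the test is a
good expander. They asked whether expansion can be dispensed with, at least for
linear codes, and whether the loss can be made additive. We answer both
questions. Up to additive terms depending on the local length and distance, we
prove the following. On a graph with second singular value $\lambda$, the
interleaved test of any code is $(\eps+\lambda)$-strongly robust. For linear
codes no expansion is needed: the parameter becomes $O(\eps\log(1/\eps))$, and
this is best possible. For nonlinear codes without expansion, it can go from
nearly $0$ to nearly $1$.
\end{abstract}

\section{Introduction}

We study how local tests of error-correcting codes behave under interleaving. A
local test looks at a word through a small random window, and compares what it
sees with a local code. Informally, the test is strongly robust if the average
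distance observed in the windows is almost the true distance of the word from
the code, even for words that are very far from it. Low-degree tests of
polynomials \cite{AS} are the main examples. To interleave a code, we write $r$
codewords under each other and regard each column as a single symbol. This
operation is used, for instance, in constructions of short probabilistically
checkable proofs \cite{BGHSV}. The test extends to the interleaved code in an
obvious way, and we would like it to remain robust, with a bound independent of
$r$.

The difficulty is that the rows are decoded separately. Each row may agree with
a codeword on a large set of columns, while these $r$ sets have no common
element. Paradise \cite{Par} dealt with the regime of unique decoding. The first
general result on strong robustness is due to Athamnah, Harsha, Khanna,
Putterman, Shankar and Sudan \cite{AHK}. They proved that if the local codes
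have large distance and the incidence graph of the test is a good spectral
expander, then an $\eps$-strongly robust test yields an
$\eps^{\Omega(1)}$-strongly robust test of the interleaved code. In
\cite[Section 1.3]{AHK} they raise two problems. The first is to improve the
exponent, possibly to a merely additive loss depending on the distance and the
expansion. The second is to decide whether expansion is needed at all, in
particular for linear codes.

Our goal is to settle these problems. In Section \ref{sec:exp} we show that on
expanders the loss is indeed additive (Theorem \ref{t:exp}). In Section
\ref{sec:gen} we remove the expansion hypothesis for linear codes, at the price
of a logarithmic factor (Theorem \ref{t:main}). We also show that neither
linearity nor this factor can be avoided (Theorem \ref{t:lower}). Section
\ref{sec:appl} applies the first result to the line-point test.

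\medskip

{\bf Relationship with expander decompositions.} The proof in \cite{AHK} rests
on the observation that agreement with a codeword spreads through the graph of
the test as in bootstrap percolation. The authors remove sparse cuts until they
find a subgraph in which every large set percolates. We use both of these ideas
in the proof of Theorem \ref{t:exp}. The additive bound comes from keeping all
the pieces, and putting the undecodable rows of different pieces into a single
word, so that $\eps$ is paid only once.

A general graph cannot be cut into good expanders by deleting few edges. We show
that the graph of a robust linear test can be, in a suitable averaged sense.
This step follows the method of Kun \cite{Kun}, who decomposed graphs in which
every set with small boundary is close to a set with much smaller boundary. The
codewords found on the parts must then be glued together. This is a weighted
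version of bounding the generalized covering radius of Elimelech, Firer and
Schwartz \cite{EFS}.

\section{Results}

\subsection{Notation and setup}

Let $\Sigma$ be a finite alphabet and $L$ a finite set of coordinates. A
\emph{test} consists of a finite set $R$ of \emph{checks}, where each $v\in R$
has a window $S_v\subseteq L$ of size $\ell$ and a local code
$C_v\subseteq\Sigma^{S_v}$. We assume that all coordinates lie in the same
number of windows. The code of the test is
\[
C=\{g\in\Sigma^L:~g|_v\in C_v\text{ for all }v\in R\},
\]
where $g|_v$ is the restriction of $g$ to $S_v$. We assume that
$C\ne\emptyset$. The test is \emph{additive} if $\Sigma$ is an abelian group and
every $C_v$ is a subgroup. This includes linear codes over all finite fields.

Let $\agr_v(f,g)$ be the fraction of $S_v$ on which $f$ and $g$ agree.
Throughout, $\beta\ge0$ is a number such that $\agr_v(c,c')\le\beta$ for all $v$
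and all distinct $c,c'\in C_v$. Thus the local codes have relative distance at
least $1-\beta$. We set
\[
\zeta=\beta+\frac1\ell .
\]

The \emph{interleaved code} $C^r$ consists of the words over $\Sigma^r$ all of
whose $r$ rows are in $C$. Its test has the same windows, and local codes
$C_v^r$. For a word $F\in(\Sigma^r)^L$ and $G\in C^r$, put
\[
a_v(F)=\max_{c\in C_v^r}\agr_v(F,c),\qquad
\Delta_v(F,G)=a_v(F)-\agr_v(F,G)\ge0 .
\]

\begin{definition}
For a nonempty set $P\subseteq R$, the \emph{defect} of $P$ is
\[
\eps_r(P)=\max_{F}\min_{G\in C^r}\E_{v\in P}\,\Delta_v(F,G).
\]
We write $\eps_r=\eps_r(R)$ and $\eps=\eps_1$.
\end{definition}

Since $\E_{v\in R}\agr_v(F,G)$ is the fraction of $L$ on which $F$ and $G$
agree, $\eps_r$ is the least number such that
\[
\operatorname{dist}(F,C^r)\le\E_{v\in R}\operatorname{dist}(F|_v,C_v^r)+\eps_r
\]
for all $F$, with relative Hamming distances. So the interleaved test is
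$\eps'$-strongly robust in the sense of \cite{AHK} exactly if $\eps_r\le\eps'$.

Let $\nu$ be the uniform probability measure on $R$, and $\nu_P$ the one on $P$.
Let $\mu_P$ be the distribution of a uniform element of $S_v$, where
$v\sim\nu_P$. For $h:L\to\mathbb R$, we denote its average on $S_v$ by $h_v$ and
its $\mu_P$-average by $\mu_P(h)$.

\begin{definition}
The \emph{sampling error} of $P$ is
\[
\sigma(P)=\max_{h:L\to[-1,1]}\E_{v\in P}\,|h_v-\mu_P(h)|.
\]
\end{definition}

If $\lambda$ is the normalized second singular value of the incidence graph of
$L$ and $R$, then $\sigma(R)\le\lambda$ by the Cauchy--Schwarz inequality. We
write $\E[X;A]$ for $\E(X\one_A)$. Logarithms are binary, and all implied
constants are absolute.

\subsection{Expanding graphs}\label{sec:exp}

The first theorem holds for arbitrary codes. We state it for subsets of the
checks, since we will need it in this form.

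\begin{theorem}\label{t:exp}
For every test, every nonempty $P\subseteq R$ and every $r\ge1$,
\[
\eps_r(P)\le\eps_1(P)+\sigma(P)+O(\zeta^{1/6}).
\]
In particular, $\eps_r\le\eps+\lambda+O(\zeta^{1/6})$.
\end{theorem}

\begin{remark}
Words with $r$ equal rows show that $\eps_r\ge\eps$. Furthermore, the squares of
the normalized singular values add up to $|L|/\ell$. If $\ell<|L|$, this gives
\[
\lambda^2\ge\frac{|L|-\ell}{\ell(|L|-1)}\ge\frac1{\ell^2},
\]
and so $\eps\le\eps_r\le\eps+O((\beta+\lambda)^{1/6})$. This is a bound of the
form suggested in \cite{AHK}.
\end{remark}

\subsection{General graphs}\label{sec:gen}

Our main result makes no assumption on the expansion of the graph.

\begin{theorem}\label{t:main}
For every additive test and every $r\ge1$,
\[
\eps_r=O\Big(\eps\log\frac2\eps+\zeta^{1/6}\Big),
\]
where the first term is read as $0$ if $\eps=0$.
\end{theorem}

\begin{remark}
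Some dependence on $\ell$ is necessary. Test the binary code $\{000,111\}$ on
the three pairs of coordinates. Then $\beta=0$. Also $\eps=0$, because for a
nonconstant word both the average local agreement and the best global agreement
are $2/3$. For a word with three different symbols of $\{0,1\}^2$, these two
numbers are $1/2$ and $1/3$. Hence $\eps_2\ge1/6$.
\end{remark}

The following examples show that Theorem \ref{t:main} is sharp in two respects.

\begin{theorem}\label{t:lower}
Let $s\ge4$ be an integer. There are tests with arbitrarily small $\zeta$ of
each of the following kinds.

\smallskip

{\rm(a)} Tests with $\eps\le2/s$ and $\eps_r\ge1-2/s$ for some $r$.

\smallskip

{\rm(b)} $\mathbb F_2$-linear tests with $\eps\le4/(2^s-1)$ and
$\eps_r\ge(s-3)/(2^s-1)$ for some $r$.
\end{theorem}

\section{Proofs}

In the proofs of the upper bounds we may assume that $\zeta$ is less than a
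suitable absolute constant. Put
\[
\delta=\zeta^{1/6},\qquad m=\lceil2^{13}\delta^{-3}\rceil .
\]
We begin with a lemma saying that a short list of codewords accounts for nearly
all local agreement with a word. The method of overwriting the decoded
coordinates by random symbols is familiar from low-degree testing. We adapt it
so that it works for small alphabets too.

\begin{lemma}\label{l:list}
Let $Q\subseteq P\subseteq R$ with $P\ne\emptyset$, let $f\in\Sigma^L$, and let
$c_v\in C_v$ for $v\in Q$. There is a list of at most $m$ words of $C$ such that
\begin{equation}\label{e:list}
\E_{v\in P}\big[\agr_v(f,c_v);~v\in U\big]\le\eps_1(P)+\delta,
\end{equation}
where $U$ is the set of those $v\in Q$ for which $c_v$ is not the restriction of
a word on the list.
\end{lemma}

\begin{proof}
Start with the empty list. Suppose that the current list has at most $m$ words
and \eqref{e:list} fails. Let $V(u)\subseteq\Sigma$ be the set of values that
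the listed words take at $u$. Call $u$ \emph{fresh} if $f(u)\notin V(u)$,
\emph{full} if $V(u)=\Sigma$, and \emph{spoiled} otherwise. We obtain $f'$ from
$f$ by putting a symbol of $\Sigma\setminus V(u)$ at each spoiled $u$. These
symbols will be specified below.

Let $v\in U$. Then $c_v(u)\in V(u)$ holds on at most an $m\beta$ fraction of
$S_v$. These coordinates include the full ones, and also the spoiled ones where
$c_v$ agrees with $f$. In particular, $a_v(f')\ge\agr_v(f,c_v)-m\beta$. Choose
$g\in C$ with $\E_{v\in P}\Delta_v(f',g)\le\eps_1(P)$. As $\Delta_v\ge0$ for all
$v$, we get $\E_{v\in P}[\agr_v(f',g);~v\in U]>\delta-m\beta$, and therefore
\begin{equation}\label{e:new}
\mu_P\{u\text{ not full}:~g(u)=f'(u)\}>\delta-2m\beta\ge\delta/2 .
\end{equation}
We add $g$ to the list. It remains to show that at most $m$ words are added.

Suppose first that $|\Sigma|\le2^{12}\delta^{-2}$, and choose the new symbols
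arbitrarily. At the coordinates in \eqref{e:new} we have $g(u)\notin V(u)$. So
each step raises the $\mu_P$-average of $|V(u)|$ by more than $\delta/2$, and
there are at most $2|\Sigma|/\delta\le m$ steps.

Now suppose that $|\Sigma|>2^{12}\delta^{-2}$, and that the list has at most
$4/\delta\le|\Sigma|/2$ words. Choose the new symbols uniformly and
independently. Put $k=\lceil\delta\ell/8\rceil$, so that $k\ge2(\beta\ell+1)$
and $k\ge\delta^{-5}/8$. A word of $C_v$ is determined by any
$\lfloor\beta\ell\rfloor+1\le k/2$ of its symbols. Hence the probability that
some word of $C_v$ agrees with $f'$ at $k$ spoiled coordinates is at most
\[
\binom\ell k\Big(\frac2{|\Sigma|}\Big)^{k/2}
\le\Big(\frac{8e}\delta\cdot\frac{\sqrt2\,\delta}{64}\Big)^k
\le2^{-k}\le\frac\delta8 .
\]
So we can fix $f'$ such that the largest fraction of $S_v$ consisting of spoiled
coordinates where a word of $C_v$ agrees with $f'$ is at most $\delta/4$, on
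average over $v\in P$. By \eqref{e:new}, $g$ then agrees with $f$ on a set of
fresh coordinates of measure more than $\delta/4$. These are never fresh again,
so there are fewer than $4/\delta$ steps.
\end{proof}

\subsection{Expanding graphs}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Fix a word $F$ with rows $f_1,\dots,f_r$. For $v\in P$, choose $F_v\in C_v^r$
with $\agr_v(F,F_v)=a_v(F)$. Let
\[
\alpha=\E_{v\in P}\,a_v(F),\qquad
\alpha^*=\max_{G\in C^r}\mu_P\{u:~G(u)=F(u)\}.
\]
We have to bound $\alpha-\alpha^*$. An \emph{edge} is a pair $(u,v)$ with
$v\in P$ and $u\in S_v$. We give each edge mass $1/(\ell|P|)$.

We will partition $P\cup L$ into \emph{pieces} $(T,D)$, where $T\subseteq P$ and
$D\subseteq L$, starting with the single piece $(P,L)$. An edge $(u,v)$ is
\emph{active} if its ends lie in the same piece and $F_v(u)=F(u)$. For
$A\subseteq T$, let $N(A)$ be the set of coordinates joined to $A$ by active
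edges. We call $A$ \emph{closed} if each $v\in T\setminus A$ has at most
$\beta\ell$ active edges to $N(A)$. Intersections of closed sets are closed.
Moreover, for every row index $k$ and every $g\in C$, the set
\[
A(k,g)=\{v\in T:~\text{row $k$ of $F_v$ equals }g|_v\}
\]
is closed. Indeed, $g=f_k$ on $N(A(k,g))$. If $v\in T$ has more than $\beta\ell$
active edges to this set, then row $k$ of $F_v$ agrees with $g|_v$ in more than
$\beta\ell$ places, and so equals it.

Put $\kappa=\delta^2/m$. As long as some piece has a closed set $A$ with
$\nu_P(A)\ge\kappa$ and $\nu_P(T\setminus A)\ge\kappa$, split it into $(A,N(A))$
and $(T\setminus A,D\setminus N(A))$. There are at most $1/\kappa$ splits, and
each deactivates edges of mass at most $\beta$. Since
$\beta/\kappa=O(\delta)$, the active edges have mass at least
$\alpha-O(\delta)$ at the end.

Call a final piece \emph{large} if $\mu_P(D)>\delta$. There are at most
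$1/\delta$ large pieces. A large piece is \emph{obstructed} if it has a row $k$
such that $\nu_P(A(k,g))<\kappa$ for all $g\in C$.

We first estimate the active edges in obstructed pieces. In each of them choose
such a row $k$, put $f=f_k$ on $D$, and let $c_v$ be row $k$ of $F_v$ for
$v\in T$. Define $f$ arbitrarily elsewhere, and apply Lemma \ref{l:list}. The
checks whose word $c_v$ comes from the list have measure at most
$m\kappa/\delta=\delta$. Hence these active edges have total mass at most
$\eps_1(P)+2\delta$.

Next, let $(T,D)$ be large but not obstructed. We claim that some $G\in C^r$
satisfies $G|_v=F_v$ for all $v\in T$ outside a set of measure at most
$3\kappa$. We may assume that $\nu_P(T)\ge3\kappa$. For each $k$, choose $g_k$
with $\nu_P(A(k,g_k))\ge\kappa$. As the piece cannot be split, $A(k,g_k)$ misses
less than $\kappa$ of $T$. If two closed sets each miss less than $\kappa$, then
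their intersection has measure at least $\kappa$, so it also misses less than
$\kappa$. By induction, the same holds for $\bigcap_kA(k,g_k)$, which proves the
claim. For such a piece, let $D'=\{u\in D:~G(u)=F(u)\}$. For a piece that is not
large, let $D'=D$.

The sets $D'$ are disjoint, and $\mu_P(D')\le\alpha^*+\delta$. Apart from a mass
of at most $3\kappa/\delta$, every active edge of an unobstructed piece ends in
the set $D'$ of that piece. Let $h=\sum\pm\one_{D'}$, with independent uniform
signs. For every $v$ and each of the sets $D'$, Jensen's inequality gives
\[
\E_h|h_v-\mu_P(h)|\ge\big|(\one_{D'})_v-\mu_P(D')\big|.
\]
Use this with the set $D'$ of the piece containing $v$, and average over $v$. It
follows that the active edges of unobstructed pieces have mass at most
$3\kappa/\delta+\alpha^*+\delta+\sigma(P)$. Altogether,
$\alpha\le\alpha^*+\eps_1(P)+\sigma(P)+O(\delta)$.
\end{proof}

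\subsection{General graphs}

\subsubsection{Lemmas for the decomposition}

Until the end of the proof of Theorem \ref{t:main}, the test is additive. Put
\[
\gamma=\eps+\zeta^{1/3}.
\]
We may assume that $\gamma$ is less than a suitable absolute constant.

Choose $u\in L$ uniformly, and then two independent uniform checks $v,v'$ whose
windows contain $u$. By regularity, $v$ is uniform in $R$, and given $v$, the
coordinate $u$ is uniform in $S_v$. If $g|_{v'}=0$, then $g(u)=0$. Hence
\begin{equation}\label{e:inv}
\P\big(g|_v\ne0,~g|_{v'}=0\big)\le\beta\qquad\text{for every }g\in C.
\end{equation}
Call a check \emph{null} if every word of $C$ vanishes on its window.

\begin{lemma}\label{l:star}
There is a word $g^*\in C$ such that the non-null checks $v$ with $g^*|_v=0$
have measure at most $2\eps$.
\end{lemma}

\begin{proof}
Order the words of $C$. Let $f(u)$ be the first nonzero value that they take at
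$u$, or $0$ if there is none. Let $v$ be non-null, and let $g$ be the first word
with $g|_v\ne0$. Then $f=g\ne0$ on at least a $1-\beta$ fraction of $S_v$. So
$g^*|_v=0$ implies $\Delta_v(f,g^*)\ge1-2\beta\ge1/2$. It suffices to choose
$g^*$ with $\E\Delta_v(f,g^*)\le\eps$.
\end{proof}

Fix $g^*$, and let $R^+=\{v:~g^*|_v\ne0\}$. The next lemma converts robustness
into a property of the graph: the sign of a local average is close to a function
that rarely changes between neighboring checks.

\begin{lemma}\label{l:sign}
For every $h:L\to[-1,1]$ there is a function $s:R^+\to\{-1,0,1\}$ such that
\[
\P\big(v,v'\in R^+,~s(v)\ne s(v')\big)\le4\beta,\qquad
\E\big[|h_v|-s(v)h_v;~v\in R^+\big]=O(\gamma).
\]
\end{lemma}

\begin{proof}
Rounding the values of $h$ independently, we find $x:L\to\{-1,1\}$ with
$\E|x_v-h_v|\le\ell^{-1/2}$. Let $f=g^*$ where $x=1$, and $f=0$ elsewhere.
Choose $g\in C$ with $\E\Delta_v(f,g)\le\eps$. Put $s(v)=1$ if $g|_v=g^*|_v$,
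put $s(v)=-1$ if $g|_v=0$, and put $s(v)=0$ otherwise. The first assertion
follows from \eqref{e:inv}, applied to $g$ and $g-g^*$.

Let $v\in R^+$. The local words $g^*|_v$ and $0$ show that
$a_v(f)\ge(1+|x_v|)/2$. Their agreements with $f$ are at most $(1+x_v)/2+\beta$
and $(1-x_v)/2+\beta$, respectively, and any other local word has agreement at
most $2\beta$. Thus $\agr_v(f,g)\le(1+s(v)x_v)/2+2\beta$, and so
\[
|x_v|-s(v)x_v\le2\Delta_v(f,g)+4\beta .
\]
The expectation in the lemma is therefore at most
$2\eps+4\beta+2\ell^{-1/2}=O(\gamma)$.
\end{proof}

Consider the walk $X_0,X_1,\dots$ on $R^+$ that moves from $v$ to $v'$ if
$v'\in R^+$, and stays at $v$ otherwise. We start it from the restriction of
$\nu$ to $R^+$, without normalizing. Its transition operator $M$ is self-adjoint
with spectrum in $[0,1]$, since it is stochastic, and it is the sum of a
principal submatrix of a positive semidefinite matrix and a nonnegative diagonal
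matrix. For a set $A\subseteq R^+$ and a partition $\mathcal A$ of $R^+$, let
\[
\partial_t(A)=\P(X_0\in A,~X_t\notin A),\qquad
\partial_t(\mathcal A)=\sum_{A\in\mathcal A}\partial_t(A).
\]

\begin{lemma}\label{l:walk}
For every partition $\mathcal A$ of $R^+$ and every $t\ge1$,
\[
\partial_t(\mathcal A)=O\big(\partial_1(\mathcal A)+\gamma+t\beta\big).
\]
\end{lemma}

\begin{proof}
Let $y:R\to\{-1,0,1\}$ be a constant sign on each class, and $0$ outside $R^+$.
Let $h(u)$ be the average of $y$ over the checks containing $u$. Then
$h_v=\E(y(v')\mid v)$, and \eqref{e:inv} for $g^*$ gives
\[
\E\big[|h_v-y(v)|;~v\in R^+\big]\le2\partial_1(\mathcal A)+\beta .
\]
Take $s$ from Lemma \ref{l:sign}. If $v\in R^+$ and $s(v)\ne y(v)$, then
\[
1\le|y(v)|-s(v)y(v)\le|h_v|-s(v)h_v+2|h_v-y(v)|.
\]
So $s\ne y$ on a subset of $R^+$ of measure $O(\partial_1(\mathcal A)+\gamma)$.
By stationarity, $\P(s(X_0)\ne s(X_t))\le4t\beta$, and hence
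\[
\P\big(y(X_0)\ne y(X_t)\big)=O\big(\partial_1(\mathcal A)+\gamma+t\beta\big).
\]
If the signs are uniform and independent, the left side has mean
$\partial_t(\mathcal A)/2$.
\end{proof}

\begin{lemma}\label{l:dec}
There are a partition $P_1,\dots,P_n$ of $R^+$ and disjoint sets
$L_1,\dots,L_n\subseteq L$ such that, with $w_i=\nu(P_i)$ and $\mu_i=\mu_{P_i}$,
each of the sums
\[
\sum_iw_i\,\mu_i(L\setminus L_i),\qquad
\sum_iw_i\,\eps_1(P_i),\qquad
\sum_iw_i\,\sigma(P_i)
\]
is $O(\gamma)$.
\end{lemma}

\begin{proof}
Suppose that $P_1,\dots,P_{i-1}$ have been chosen, and that their union $Q$ is
not $R^+$. Among the sets $B\subseteq R^+$ with
\[
B\setminus Q\ne\emptyset,\qquad\partial_1(B)\le\gamma\,\nu(B\setminus Q),
\]
choose $B_i$ with $\nu(B_i\setminus Q)$ minimal. Such sets exist, as $R^+$ is
one. Put $P_i=B_i\setminus Q$. If $i<j$, then $B_i$ contains $P_i$ and is
disjoint from $P_j$. So the resulting partition $\mathcal P$ satisfies
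\begin{equation}\label{e:bd}
\partial_1(\mathcal P)\le2\sum_i\partial_1(B_i)\le2\gamma .
\end{equation}
Let $t=\lceil54/\gamma^2\rceil$. Note that $t\beta=O(\gamma)$.

\begin{claim}\label{c:leak}
If $A\subseteq P_i$ and $\nu(A)\le w_i/2$, then $\nu(A)\le12\,\partial_t(A)$.
\end{claim}

Suppose not. Let $y=M^t\one_A$, and let $A_z=\{y>z\}$ for $1/3\le z\le2/3$.
Since $\int|y-\one_A|\,d\nu=2\partial_t(A)$, we have
$\nu(A_z\triangle A)\le6\partial_t(A)\le\nu(A)/2$. With $Q$ as in step $i$, this
gives
\[
\nu(A)/2\le\nu(A_z\setminus Q)\le\nu(A_z)\le3\nu(A)/2<w_i .
\]
By the minimality of $B_i$, we must have $\partial_1(A_z)>\gamma\nu(A)/2$ for
all these $z$. On the other hand,
\[
\E\big(y(X_0)-y(X_1)\big)^2=2\langle y,(I-M)y\rangle
\le2\nu(A)\max_{0\le x\le1}x^{2t}(1-x)\le\frac{\nu(A)}t .
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\frac{\gamma\nu(A)}6&<\int_{1/3}^{2/3}\partial_1(A_z)\,dz
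\le\E\big[|y(X_0)-y(X_1)|;~X_0\in A_{1/3}\big]\\
&\le\nu(A)\sqrt{\frac3{2t}}\le\frac{\gamma\nu(A)}6 .
\end{align*}
This contradiction proves the Claim.

For each coordinate $u$, choose a random check containing it, and put $u$ in
$L_i$ if this check is in $P_i$. By \eqref{e:bd} and \eqref{e:inv}, the first
sum in the lemma has mean at most $2\gamma+\beta$. Fix a choice for which it is
at most $3\gamma$.

For the second sum, let $f^i$ be a word attaining $\eps_1(P_i)$. Take a word $f$
that equals $f^i$ on $L_i$ for every $i$, and $g\in C$ with
$\E\Delta_v(f,g)\le\eps$. We have
$\Delta_v(f^i,g)\le\Delta_v(f,g)+2|S_v\setminus L_i|/\ell$. So the second sum is
at most $\eps+6\gamma$.

For the third sum, center and halve a function attaining $\sigma(P_i)$. This
gives $h^i:L\to[-1,1]$ with
\[
\E_{v\in P_i}h^i_v=0,\qquad\E_{v\in P_i}|h^i_v|=\sigma(P_i)/2 .
\]
Let $h=h^i$ on $L_i$ and $h=0$ elsewhere, and take $s$ from Lemma \ref{l:sign}.
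Since $\sum_i\E[|h_v-h^i_v|;~v\in P_i]\le6\gamma$, we get
\begin{equation}\label{e:sig}
\frac12\sum_iw_i\,\sigma(P_i)\le\sum_i\E\big[s(v)h^i_v;~v\in P_i\big]+O(\gamma).
\end{equation}
Refine $\mathcal P$ according to the values of $s$. The new partition
$\mathcal A$ has $\partial_1(\mathcal A)\le2\gamma+4\beta$, so
$\partial_t(\mathcal A)=O(\gamma)$ by Lemma \ref{l:walk}. Claim \ref{c:leak}
applies to every class except a largest one in each $P_i$. Hence we can make $s$
constant on each $P_i$ by changing it on a set of measure $O(\gamma)$. After
this change the sum on the right of \eqref{e:sig} is $0$. This proves the lemma.
\end{proof}

\subsubsection{Lemmas for gluing}

On a part with small sampling error, a codeword vanishes either almost
everywhere or almost nowhere.

\begin{lemma}\label{l:gap}
Let $\sigma(P)\le1/10$. Then
\[
Z=\big\{g\in C:~\mu_P\{u:~g(u)=0\}\ge1/2\big\}
\]
is a subgroup of $C$. For all $v\in P$ outside a set of $\nu_P$-measure at most
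$6\sigma(P)$, every word of $Z$ vanishes on $S_v$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(P)$. The fraction of zeros of $g\in C$ in a window is
either $1$ or at most $\beta\le1/6$. Apply the definition of $\sigma$ to the
indicator of the zero set. If $g\in Z$, we get $\nu_P\{g|_v\ne0\}\le3\sigma$. If
$g\notin Z$, we get $\nu_P\{g|_v=0\}\le2\sigma$. Since $1-6\sigma>2\sigma$, the
set $Z$ is closed under addition, so it is a subgroup. If some word of $Z$ is
nonzero on $S_v$, then at least half of them are. Averaging over $Z$ gives the
last assertion.
\end{proof}

The last lemma shows that if every word can be corrected in a few places, then
all words can be corrected in the same few places. Let $H_2$ denote the binary
entropy function.

\begin{lemma}\label{l:cover}
Let $V_1,\dots,V_n$ be finite abelian groups, with weights $w_i\ge0$ of sum at
most $1$. Let $W$ be a subgroup of $V=\bigoplus_iV_i$. Suppose that every
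$x\in V$ differs from some element of $W$ on a set $J(x)$ of indices of weight
at most $\rho\le1/2$. Then there is a set $J^*$ of weight at most
$\rho+H_2(\rho)$ such that $W$ projects onto $\bigoplus_{i\notin J^*}V_i$.
\end{lemma}

\begin{proof}
We may assume that $w_1\le\dots\le w_n$. Put $w_0=0$, and write
$V_A=\bigoplus_{i\in A}V_i$. Let $x\in V$ be uniform, $J=J(x)$ and
$p_i=\P(i\in J)$. Consider the subgroups
\[
K_j=W+V_{J\cup\{1,\dots,j-1\}},\qquad K_1\subseteq\dots\subseteq K_{n+1}=V,
\]
and let $J'=\{j:~K_{j+1}\ne K_j\}$. Induction on $j$ gives
$K_j\subseteq W+V_{J\cup J'}$. So $J^*=J\cup J'$ has the required projection
property for every outcome.

Each strict inclusion at least doubles the size of the group, so
$|J'\cap[j,n]|\le\log[V:K_j]$. The group $K_j$ is determined by $J\cap[j,n]$,
and it contains $x$. Hence each value of $J\cap[j,n]$ has probability at most
$1/[V:K_j]$, for the corresponding $K_j$. Using the subadditivity of the entropy
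$H$, we obtain
\[
\E|J'\cap[j,n]|\le\E\log[V:K_j]\le H\big(J\cap[j,n]\big)\le\sum_{i\ge j}H_2(p_i).
\]
Multiply by $w_j-w_{j-1}$ and sum over $j$. The expected weight of $J'$ is then
at most $\sum_iw_iH_2(p_i)$. This is at most $H_2(\rho)$ by concavity, because
$\sum_iw_ip_i\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take the partition of Lemma \ref{l:dec}, and let $I$ be the set of indices with
$\sigma(P_i)\le1/10$. The other parts have total weight $O(\gamma)$. For
$i\in I$, let $Z_i$ be the subgroup given by Lemma \ref{l:gap}, and put
$V_i=C/Z_i$. Let $W$ be the image of $C$ in $\bigoplus_{i\in I}V_i$.

We check the hypothesis of Lemma \ref{l:cover}. Given $g_i\in C$ for $i\in I$,
take a word $f$ that equals $g_i$ on $L_i$, and $g\in C$ with
$\E\Delta_v(f,g)\le\eps$. For $v\in P_i$, both $a_v(f)$ and $\agr_v(f,g_i)$ are
at least $1-|S_v\setminus L_i|/\ell$. Therefore
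\[
\sum_{i\in I}w_i\,\mu_i\{g\ne g_i\}
\le\eps+2\sum_{i\in I}w_i\,\mu_i(L\setminus L_i)=O(\gamma).
\]
If $g-g_i\notin Z_i$, then $\mu_i\{g\ne g_i\}>1/2$. So the hypothesis holds with
$\rho=O(\gamma)$. We obtain a set $J^*\subseteq I$ of weight
$O(\gamma\log(2/\gamma))$ such that $C$ maps onto
$\bigoplus_{i\in I\setminus J^*}V_i$.

Now let $F$ be a word over $\Sigma^r$. By Theorem \ref{t:exp}, there are words
$G^i\in C^r$ with
\[
\E_{v\in P_i}\Delta_v(F,G^i)\le\eps_1(P_i)+\sigma(P_i)+O(\delta).
\]
Choose $G\in C^r$ row by row, so that each row of $G-G^i$ lies in $Z_i$ for all
$i\in I\setminus J^*$. We estimate $\E\Delta_v(F,G)$ by distinguishing three
kinds of checks.

If $i\in I\setminus J^*$, then $G|_v=G^i|_v$ for all but a $6\sigma(P_i)$
fraction of $P_i$, by Lemma \ref{l:gap}. By Lemma \ref{l:dec}, these parts
contribute $O(\gamma+\delta)$ in total.

The remaining parts, together with the non-null checks outside $R^+$, have
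measure $O(\gamma\log(2/\gamma))$. Here we used Lemma \ref{l:star}.

Finally, consider the null checks. Choose $F_v\in C_v^r$ attaining $a_v(F)$. If
$F_v=0$, then $G|_v=F_v$ and $\Delta_v(F,G)=0$. Let $Q$ be the set of null
checks with $F_v\ne0$. Choose $r$ integer coefficients uniformly and
independently modulo $|\Sigma|$. Let $f$ and $c_v$ be the corresponding
combinations of the rows of $F$ and $F_v$. Then $\agr_v(f,c_v)\ge a_v(F)$. A
nonzero word on the window of a null check is not the restriction of any
codeword. So Lemma \ref{l:list} gives
\[
\E_{v\in R}\big[a_v(F);~v\in Q,~c_v\ne0\big]\le\eps+\delta
\]
for every choice of the coefficients. For $v\in Q$, the word $c_v$ is uniform in
a nonzero group, so it is nonzero with probability at least $1/2$. Hence the
null checks contribute at most $2(\eps+\delta)$.

Adding up, $\eps_r=O(\gamma\log(2/\gamma)+\delta)
=O(\eps\log(2/\eps)+\zeta^{1/6})$.
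\end{proof}

\subsubsection{The examples}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $A$ be a finite set and $Y\subseteq A^N$. Suppose that every word of $A^N$
is within Hamming distance $t$ of $Y$, and that $Y$ does not project onto $A^J$
for any $J$ with $|J|>d$. We first turn $Y$ into a test.

Let $\Sigma=A^N$, and identify $A$ with the constant vectors in $\Sigma$. Let
$\ell\ge2N$, and let $L$ consist of blocks $L_0,L_1,\dots,L_N$, each a copy of
$\mathbb Z/\ell$. For $1\le i\le N$, take $\ell-N-1$ checks with window $L_i$,
accepting the constant words with a symbol from $A$. For each
$j\in\mathbb Z/\ell$, take one \emph{special} check. Its window consists of
coordinate $j$ of each of $L_1,\dots,L_N$, and of the coordinates
$j+1,\dots,j+\ell-N$ of $L_0$. It accepts the words
\[
(x_1,\dots,x_N,x,\dots,x),\qquad x=(x_1,\dots,x_N)\in Y.
\]
Every coordinate lies in $\ell-N$ windows, and we can take $\beta=N/\ell$. Thus
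$\zeta\to0$ as $\ell\to\infty$. The codewords correspond to the elements
$x\in Y$: they equal $x$ on $L_0$ and $x_i$ on $L_i$. The special checks form a
fraction $\ell/((N+1)(\ell-N))\le2/N$ of all checks.

Given $f$, choose a most frequent symbol $x_i\in A$ in each $L_i$ with $i\ge1$,
and let $\bar a$ be the average of their relative frequencies. Then
$\E a_v(f)\le\bar a+2/N$. Changing at most $t$ of the $x_i$, we get a codeword
whose agreement with $f$ is at least $(N\bar a-t)/(N+1)$. So
\[
\eps\le(t+3)/N .
\]
Next, let $F$ have one row for each $x\in A^N$, equal to $x$ on $L_0$ and to
$x_i$ on $L_i$. Then $\E a_v(F)\ge1-2/N$. An interleaved codeword agrees with
$F$ on a block either everywhere or nowhere. If it agrees on the blocks indexed
by $J\subseteq\{1,\dots,N\}$, then $Y$ projects onto $A^J$. So its agreement is
at most $(d+1)/(N+1)$, and for $r=|A|^N$ we have
\[
\eps_r\ge(N-d-3)/N .
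\]

For (a), let $N=s^2$, and let $A$ consist of the $s$-subsets of $\{1,\dots,N\}$
and an extra symbol $*$. Say that $x$ \emph{displays} an $s$-set $S$ if $x_i=S$
for all $i\in S$. Let $Y$ be the set of words that display no set. Clearly we
can take $d=s-1$. The sets displayed by a word are disjoint, so there are at
most $s$ of them. Writing $*$ in one position of each gives a word of $Y$. So we
can take $t=s$, and (a) follows.

For (b), let $A=\mathbb F_2$, and let $Y$ be the Hamming code of length
$N=2^s-1$. It has covering radius $t=1$ and dimension $d=N-s$, and the resulting
test is $\mathbb F_2$-linear.
\end{proof}

\section{Application: the line-point test}\label{sec:appl}

Let $L=\mathbb F_q^k$ with $k\ge2$. The windows are the affine lines, and the
local codes consist of the univariate polynomials of degree at most $d$, where
$1\le d<q$. A black-box transfer of strong robustness to the interleavings of
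this test, with a polynomial loss, is given in \cite[Corollary 1.2]{AHK}.
Earlier direct proofs are discussed there as well. Theorem \ref{t:exp} makes the
transfer additive.

\begin{corollary}
For the line-point test, $\eps\le\eps_r\le\eps+O((d/q)^{1/6})$ for all $k$ and
$r$.
\end{corollary}

\begin{proof}
Here $\ell=q$ and $\beta=d/q$. Any two points lie on exactly one line, so all
nontrivial singular values are equal, and
$\lambda^2=(|L|-q)/(q(|L|-1))\le1/q$. Now apply Theorem \ref{t:exp}.
\end{proof}

\section{Concluding remarks}

We have determined how interleaving affects strong robustness when the local
codes are long and have distance close to $1$. On a good expander the defect is
essentially unchanged. On a general graph it grows by at most a logarithmic
factor for linear codes, and this factor can occur. For nonlinear codes there is
no nontrivial bound.

We have not tried to optimize the exponent $1/6$, and we do not know the right
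dependence on $\beta$ and $\ell$. Our proofs also rely throughout on large local
distance, and they say nothing about local codes of relative distance $1/2$, for
example. It would be interesting to know whether some version of Theorem
\ref{t:main} holds in that range.

\end{document}
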